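# Fluctuations in stochastic homogenization without large-scale regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Duerinckx, Gloria and Otto on the structure of fluctuations in the i.i.d. random conductance model. The proof uses no flux corrector, no large-scale regularity theory and no decay estimate for the random Green function. It quotes no result from quantitative homogenization. It also removes the logarithm from the rate of normal approximation and determines the kernel of the fluctuation tensor.

## 1. Introduction

### Setting

Let $d\ge1$. The edge $b=(x,n)$ joins $x\in\mathbb Z^d$ to $x+e_n$. We identify a vector field $h$ on $\mathbb Z^d$ with the function $h(x,n)=h_n(x)$ on edges. The conductances $a(b)$ are i.i.d. with law $\pi$ on $[\lambda,1]$, where $\lambda>0$. We write $\nabla$ for the forward gradient, $\nabla^*$ for its $\ell^2$ adjoint, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$.

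Let $Y_i=e_i+\nabla\phi_i$ be the stationary square-integrable gradient field with mean $e_i$ and $\nabla^*aY_i=0$. The homogenized coefficient is given by $\bar ae_i=\mathbb E[aY_i]$. Since the law of $a$ is invariant under lattice symmetries, $\bar a$ is a scalar in $[\lambda,1]$. The *homogenization commutator* is the centered field
$$\Xi_i=(a-\bar a)Y_i .$$

We use the conventions of [DGO]. Lattice functions are extended as constants on the cubes $x+\square$, where $\square=[-\frac12,\frac12)^d$. For $f$ on $\mathbb R^d$ and $y\in\square$, put
$$f^y(x)=f(\varepsilon(x+y)),\qquad x\in\mathbb Z^d .$$
The solution $u_\varepsilon$ with datum $f$ is defined by requiring that $(\nabla_\varepsilon u_\varepsilon)^y$ be the $\ell^2$ gradient field $U$ with $\nabla^*(aU+f^y)=0$. The homogenized solution has gradient $D\bar u=-Hf$, where $H$ is the Fourier multiplier $k\otimes k/(\bar a|k|^2)$.

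A matrix field $F$ is a family of vector fields $F_i$, and $(\theta\otimes g)_i=\theta_ig$. Writing $Z^\circ=Z-\mathbb EZ$ and $a_\varepsilon=a(\cdot/\varepsilon)$, set
$$J^\varepsilon(F)=\varepsilon^{-\frac d2}\int\sum_iF_i\cdot\Xi_i(\tfrac\cdot\varepsilon),\qquad
C^\varepsilon(f,g)=\varepsilon^{-\frac d2}\Big(\int g\cdot(a_\varepsilon-\bar a)\nabla_\varepsilon u_\varepsilon\Big)^\circ .$$
Let $\delta_{\mathcal N}(Z)$ be the sum of the Wasserstein and Kolmogorov distances from $Z/\sqrt{\operatorname{Var}Z}$ to a standard Gaussian. Finally, put
$$\|f\|_*=\|f\|_{H^1}+\|\hat f\|_{L^1},\qquad r_\varepsilon=\varepsilon\,\mu_d(1/\varepsilon)^{1/2},$$
where $\mu_d(R)$ equals $R$, $\log(2+R)$ and $1$ for $d=1$, $d=2$ and $d>2$ respectively.

**Theorem 1.** *For all $\varepsilon>0$, the following hold with constants depending only on $d$ and $\lambda$.*

1. *CLT scaling: $\|J^\varepsilon(F)\|_2\lesssim\|F\|_{L^2}$. In particular, $J^\varepsilon$ extends to $L^2$.*
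2. *Pathwise structure: $\|C^\varepsilon(f,g)-J^\varepsilon(D\bar u\otimes g)\|_2\lesssim r_\varepsilon\|f\|_*\|g\|_*$.*
3. *Asymptotic normality: if $\operatorname{Var}J^\varepsilon(F)>0$, then*
$$\delta_{\mathcal N}(J^\varepsilon(F))\lesssim\varepsilon^{d/2}\,\frac{\|F\|_*^2}{\operatorname{Var}J^\varepsilon(F)} .$$
4. *Covariance: there is a symmetric $4$-tensor $\mathcal Q$ such that*
$$\Big|\operatorname{Var}J^\varepsilon(F)-\int F:\mathcal QF\Big|\lesssim r_\varepsilon\|F\|_{H^1}^2 .$$
*If $\pi$ is not a point mass, then $S:\mathcal QS>0$ exactly when $S+S^T\neq0$.*

*Consequently, $J^\varepsilon$ converges in law to the white noise $\Gamma$ with covariance $\mathcal Q$. For smooth compactly supported test functions, this convergence holds jointly with*
$$\begin{aligned}
\varepsilon^{-\frac d2}\!\int g\cdot(\nabla_\varepsilon u_\varepsilon)^\circ&\to\Gamma(Hf\otimes Hg),&
\varepsilon^{-\frac d2}\!\int g\cdot(a_\varepsilon\nabla_\varepsilon u_\varepsilon)^\circ&\to-\Gamma(Hf\otimes Lg),\\
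\varepsilon^{-\frac d2}\!\int F:\nabla\phi(\tfrac\cdot\varepsilon)&\to-\Gamma(HF),&
\varepsilon^{-\frac d2}\!\int F:(aY)^\circ(\tfrac\cdot\varepsilon)&\to\Gamma(LF).
\end{aligned}\tag{1}$$
*Here $L=1-\bar aH$, and $H$ and $L$ act on each $F_i$.*

This is the main theorem of Duerinckx, Gloria and Otto [DGO, Theorem 1], with improvements in parts 3 and 4. The variance in part 3 also appears in the denominators of their precise statement [DGO, Proposition 2.7]; their introduction suppresses it. If $\pi$ is not a point mass, parts 3 and 4 and the trivial bound $\delta_{\mathcal N}\le3$ give
$$\delta_{\mathcal N}(J^\varepsilon(F))\le C_{F,\pi}\,\varepsilon^{d/2}\qquad\text{whenever }F+F^T\not\equiv0 .$$
For skew-symmetric $F$ the limiting variance is zero. In that case we prove only the variance-dependent bound, as do they.

### Previous proofs

Besides a second-order Poincaré inequality, the proof in [DGO] imports three substantial results:

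- optimal growth bounds for the corrector and the flux corrector;
- weighted large-scale Calderón–Zygmund estimates, with moment bounds for the minimal radius;
- the annealed Green function estimates of Marahrens and Otto [MO].

The simplest later treatments that I know concern Gaussian coefficient fields. Duerinckx and Otto [DO] streamlined the argument with annealed Calderón–Zygmund estimates, which they derived from large-scale Lipschitz regularity; see also [DFG]. Josien and Otto [JO] proved the pathwise estimate without quenched regularity. They still need flux corrector bounds and the non-perturbative annealed Calderón–Zygmund estimate, whose proof is itself a quantitative homogenization argument.

The rate of normal approximation in [DGO, DO, DFG] is at best $\varepsilon^{d/2}|\log\varepsilon|$. The authors of [DGO] expected the logarithm to be optimal.

### What is new

Three observations replace the inputs listed above.

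1. **Plane waves replace regularity theory.** The response to a plane wave has stationary modulus. The short entropy proof of corrector gradient bounds therefore applies to it, uniformly in the frequency. Superposition gives pointwise moment bounds for general solutions (Lemma 4).
2. **An operator identity replaces the flux corrector.** The two-scale error is expressed through the commutator of the constant-coefficient Helmholtz projection with the test function, applied to $\Xi$. The rate $r_\varepsilon$ comes from the Hilbert–Schmidt norm of that commutator (Lemma 7). Parts 2 and 4 then take a few lines each.
3. **Second differences are summed before taking absolute values.** This makes Green function decay unnecessary and removes the logarithm (Section 6).

The non-degeneracy in part 4 is proved in [DGO] for $S=e\otimes e$ only. Our argument is specific to the i.i.d. lattice model, which is the setting of their theorem. We do not treat their complementary Theorem 2 on the numerical approximation of $\mathcal Q$.

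Sensitivity estimates in homogenization go back to Naddaf and Spencer and to Gloria and Otto [GO]. Other borrowed ideas are credited where they are used.

## 2. Notation and classical tools

For lattice fields, write $\langle g,h\rangle=\sum_bg(b)h(b)$, and let $|h|_2$ be the $\ell^2$ norm. For deterministic $h(x)=\int_{[-\pi,\pi]^d}\hat h(k)e^{ik\cdot x}dk$, put
$$|h|_A=\int|\hat h|,\qquad [h]^2=\sum_{z\in\mathbb Z^d}\frac{|h(\cdot+z)-h|_2^2}{(1+|z|)^{2d}} .$$
Both are finite for $h\in\ell^2$, and $\sup|h|\le|h|_A$. For random $h$, put
$$|||h|||_q=\Big(\sum_b\|h(b)\|_q^2\Big)^{1/2}.$$

For $m>0$ let
$$P_m=\nabla(m+\nabla^*a\nabla)^{-1}\nabla^*,\qquad V_m=1-P_m(a-\bar a).$$
The matrix $2d-\nabla^*a\nabla$ has nonnegative entries and row sums $2d$. By a Neumann series, $(m+\nabla^*a\nabla)^{-1}$ therefore acts on $\ell^1$ and $\ell^\infty$, and so do $P_m$ and $V_m$.

Let $\mathcal G$ be the closure of $\nabla\ell^2$. With $B=a^{1/2}\nabla$, we have $a^{1/2}P_ma^{1/2}=BB^*(m+BB^*)^{-1}$. As $m\downarrow0$, this increases strongly to the orthogonal projection onto $a^{1/2}\mathcal G$. Thus $P_m$ and $V_m$ have strong limits $P=P_0$ and $V=V_0$ on $\ell^2$. For all $m\ge0$, the kernel of $P_m$ is symmetric and satisfies
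$$0\le P_m(b,b)\le\frac1{a(b)},\qquad\sum_cP_m(b,c)^2\le\lambda^{-2}.\tag{2}$$

Write $\Pi_m$ for $P_m$ when $a\equiv1$. Then $\Pi=\Pi_0$ is the orthogonal projection onto $\mathcal G$. Its symbol $\hat\Pi(k)$ is the orthogonal projection onto the line spanned by $\omega(k)=(e^{ik_n}-1)_{n\le d}$.

The solution $U\in\mathcal G$ of $\nabla^*(aU+f)=0$ is $-Pf$. Moreover $Pa\Pi=\Pi$ and $P\Pi=P$, which give
$$V\Pi=\bar aP,\qquad V\big(1+\bar a^{-1}\Pi(a-\bar a)\big)=1.\tag{3}$$

Let $\mathbb E_b$ integrate out the variable at $b$, and put $\Delta_b=1-\mathbb E_b$. The $\Delta_b$ are commuting orthogonal projections of $L^2(\Omega)$. We use the following classical facts.

**(T1) Construction of the corrector** [K]. As $m\downarrow0$, $V_me_i(b)\to Y_i(b)$ in $L^2(\Omega)$.

**(T2) Efron–Stein inequality.** For $2\le q<\infty$,
$$\|Z^\circ\|_q^2\lesssim_q\sum_b\|\Delta_bZ\|_q^2 .$$
This is Burkholder's inequality followed by Minkowski's.

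**(T3) Tensorization of entropy** [BLM]. For bounded $Z\ge0$,
$$\operatorname{Ent}(Z^2)\le\sum_b\mathbb E\operatorname{Ent}_b(Z^2)\le4\sum_b\mathbb E(\operatorname{osc}_bZ)^2 ,$$
where $\operatorname{osc}_b$ is the oscillation in $a(b)$. The second step is the one-variable bound $\operatorname{Ent}(Z^2)\le\operatorname{Var}(Z^2)/\mathbb EZ^2\le4(\operatorname{osc}Z)^2$.

**(T4) Hoeffding decomposition.** Each $Z\in L^2(\Omega)$ is an orthogonal sum $\sum_IZ_I$ over finite sets of edges. The term $Z_I$ depends only on $a|_I$, and $\mathbb E_bZ_I=0$ for $b\in I$.

**(T5) Calderón–Zygmund theorem** [GLY]. Suppose a kernel on $\mathbb Z^d$ is $O((1+|x|)^{-d})$ and has gradient $O((1+|x|)^{-d-1})$. Let $E$ be a Banach space. If convolution with this kernel is bounded on $\ell^s(\mathbb Z^d;E)$ for one $s\in(1,\infty)$, then it is bounded for all such $s$.

**(T6) Stein's equation** [CGS, Lemmas 2.3 and 2.4]. The Wasserstein and Kolmogorov distances from $W$ to a standard Gaussian are each at most $\sup_\chi|\mathbb E[\chi'(W)-W\chi(W)]|$, over functions with $|\chi'|\le1$ of the following kinds.

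- In the Wasserstein case, $\chi'$ is $2$-Lipschitz.
- In the Kolmogorov case, $\chi'(x)=x\chi(x)-\mathbf 1_{x>z}+\text{const}$, where $x\chi(x)$ is increasing and $|x\chi(x)|\le1$.

We first prove a lattice theorem containing no $\varepsilon$, and rescale in Section 8. Put
$$X(F)=\sum_i\langle F_i,\Xi_i\rangle,\qquad C(\theta,g)=\langle g,(a-\bar a)V\theta\rangle^\circ .$$

**Theorem 2.** *For real deterministic $F,\theta,g\in\ell^2$:*

- **(a)** $\|X(F)\|_2\lesssim|F|_2$;
- **(b)** $\|C(\theta,g)-X(\theta\otimes g)\|_2\lesssim|\theta|_A[g]+|g|_A[\theta]$;
- **(c)** $\delta_{\mathcal N}(X(F))\lesssim|F|_A|F|_2/\operatorname{Var}X(F)$, *if the variance is positive*;
- **(d)** $\big|\,\|X(F)\|_2-\big(\sum_xF(x):\mathcal QF(x)\big)^{1/2}\big|\lesssim[F]$.

## 3. Three basic lemmas

The first lemma is the Sherman–Morrison formula. Let $a^{c,s}$ be $a$ with $a(c)$ replaced by $s\in[\lambda,1]$. A prime denotes evaluation at $a^{c,s}$.

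**Lemma 3 (changing one conductance).** *Let $m\ge0$, $t=s-a(c)$ and*
$$\kappa=\kappa_c(a,s)=\frac t{1+tP_m(c,c)} .$$
*The denominator lies in $[\lambda,\lambda^{-1}]$. Let $g,h\in\ell^2$, or let $m>0$, $g\in\ell^1$ and $h\in\ell^\infty$. For $U=V_mh$ and for $U=P_mh$,*
$$tU'(c)=\kappa U(c),\qquad U'-U=-\kappa\,U(c)\,P_m(\cdot,c).\tag{4}$$
*Moreover,*
$$\langle g,(a-\bar a)V_mh\rangle'-\langle g,(a-\bar a)V_mh\rangle=\kappa\,V_mg(c)\,V_mh(c).\tag{5}$$

*Proof.* By (2), the denominator lies between $1$ and $s/a(c)$. The resolvent identity $P_m'=P_m-P_m(a'-a)P_m'$ implies $V_m'=V_m-P_m(a'-a)V_m'$. In both cases, therefore, $U'=U-tU'(c)P_m(\cdot,c)$. Evaluating at $c$ gives (4).

With $U=V_mh$, the left side of (5) equals
$$tg(c)U'(c)+\langle(a-\bar a)g,U'-U\rangle=\kappa U(c)\,\big(g-P_m(a-\bar a)g\big)(c).\qquad∎$$

We will use the following form of mass transport. Let $K(b,c)=K(c,b)\ge0$ and $N(b)\ge0$ be jointly stationary, with $\sum_cK(b,c)\lesssim1$. Then, for $q\ge1$,
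$$\sup_b\Big\|\sum_cK(b,c)N(c)\Big\|_q\lesssim\sup_b\|N(b)\|_q.\tag{6}$$
Indeed, Jensen's inequality bounds the $q$-th power of the norm on the left by $C^q\sum_c\mathbb E[K(b,c)N(c)^q]$. Sum this over the $d$ edges $b=(0,n)$, and translate the base point of $c$ to the origin. The sum over $c$ then becomes a sum of $K$ over its first argument, which is bounded.

**Lemma 4 (moments).** *For $q<\infty$, $m\ge0$ and deterministic $h\in\ell^2$,*
$$\sup_b\|V_mh(b)\|_q\lesssim_q|h|_A .$$
*Also $\|V_me_i(b)\|_q\lesssim_q1$ for $m>0$, and $\|Y_i(b)\|_q\lesssim_q1$.*

At frequency zero, the proof is essentially that of Ben-Artzi, Marahrens and Neukamm [BMN, Theorem 1], which builds on [MO]. Fourier representations of solutions were used in this model by Conlon and Naddaf [CN].

*Proof.* It suffices to bound $U=V_mh$ for $m>0$ and $h(x)=e^{ik\cdot x}h_0$ with $|h_0|=1$, uniformly in $m$ and $k$. Superposition, Fatou's lemma and (T1) then give all the claims.

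Write $U=h+\nabla w$, where $w$ is the bounded solution of
$$mw+\nabla^*\big(a\nabla w+(a-\bar a)h\big)=0 .$$
By uniqueness, $e^{-ik\cdot x}w(x)$ is stationary, and hence so is $|U|$. Multiply the equation at $0$ by $\overline{w(0)}$ and take expectations. The phases cancel, so stationarity allows summation by parts. This gives $\lambda\mathbb E|\nabla w(0)|^2\le\mathbb E|\nabla w(0)|$. Hence the bounded random variable $Z=(\sum_n|U(0,n)|^2)^{1/2}$ satisfies $\|Z\|_2\lesssim1$.

By (4), changing $a(c)$ changes $Z$ by at most
$$\beta_c=\lambda^{-1}|U(c)|\Big(\sum_nP_m((0,n),c)^2\Big)^{1/2}.$$
Put $\beta^2=\sum_c\beta_c^2$. By (2) and (6), $\|\beta\|_{2q}\lesssim\|Z\|_{2q}$. Since $\operatorname{osc}_cZ^q\le2q(Z+\beta)^{q-1}\beta_c$, (T3) yields
$$\operatorname{Ent}(Z^{2q})\le16q^2\,\mathbb E(Z+\beta)^{2q}\le C_q\,\mathbb EZ^{2q}.$$
We may assume $Z\not\equiv0$. The probability density $\rho=Z^{2q}/\mathbb EZ^{2q}$ then satisfies $\mathbb E[\rho\log\rho]\le C_q$. Jensen's inequality for the measure $\rho\,d\mathbb P$ gives
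$$\frac{\|Z\|_2^2}{\|Z\|_{2q}^2}=\mathbb E\rho^{1/q}=\mathbb E\big[\rho\,e^{-(1-1/q)\log\rho}\big]\ge e^{-C_q}.\qquad∎$$

The third lemma is Meyers' perturbation argument, in the mixed norms used in [JO].

**Lemma 5.** *There is $r=r(d,\lambda)>2$ such that, for $2\le q\le r$, $m\ge0$ and any random field $h$,*
$$|||P_mh|||_q+|||V_mh|||_q\lesssim|||h|||_q .$$
*The field $h$ may depend on $a$ and on additional randomness.*

*Proof.* On $[-\pi,\pi]^d$ we have $|\partial^\alpha\hat\Pi(k)|\lesssim_\alpha|k|^{-|\alpha|}$. A smooth dyadic piece of $\hat\Pi$ at $|k|\simeq2^{-j}$ therefore has kernel $O(2^{-jd}(1+2^{-j}|x|)^{-d-2})$, and its gradient gains a factor $2^{-j}$. Summing over $j\ge0$ gives
$$|\Pi(x)|\lesssim(1+|x|)^{-d},\qquad|\nabla\Pi(x)|\lesssim(1+|x|)^{-d-1}.\tag{7}$$
By (T5), $\Pi$ is bounded on $\ell^4$. By Fubini it is bounded on $\ell^4(L^4(\Omega))$, and by (T5) again on $\ell^2(L^4(\Omega))$. The same holds uniformly for $\Pi_m=\Pi\,(1-m(m+\nabla^*\nabla)^{-1})$, because $m(m+\nabla^*\nabla)^{-1}$ is convolution with a probability measure.

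For $q=2$ the norm of $\Pi_m$ is at most $1$. By interpolation, it is at most $1+\lambda$ for $q$ in some interval $[2,r]$. Since $|1-a|\le1-\lambda$, the series $P_m=\sum_{j\ge0}(\Pi_m(1-a))^j\Pi_m$ converges in these norms. ∎

**Fix $p\in(2,r)$.** We repeatedly use Hölder's inequality in $\Omega$ as follows. Multiplication by a field whose moments are all bounded uniformly in $b$ maps $|||\cdot|||_r$ to $|||\cdot|||_p$, and maps $|||\cdot|||_p$ to $|||\cdot|||_2$.

## 4. CLT scaling and the two-scale expansion

**Lemma 6.** *For deterministic $h\in\ell^2$, the series $\langle h,\Xi_i\rangle$ converges in $L^p(\Omega)$, and*
$$\|\langle h,\Xi_i\rangle\|_p\lesssim|h|_2.\tag{8}$$
*With convergence in this sense,*
$$Y_i-e_i=-\bar a^{-1}\Pi\,\Xi_i.\tag{9}$$

*Proof.* For $m>0$ put $\Xi_i^m=((a-\bar a)V_me_i)^\circ$. For $h\in\ell^1$, formula (5), (T2) and Lemmas 4 and 5 give
$$\|\langle h,\Xi_i^m\rangle\|_p\lesssim|||(V_mh)(V_me_i)|||_p\lesssim|||V_mh|||_r\lesssim|h|_2 .$$
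By (T1) and Fatou's lemma, (8) holds for finitely supported $h$, and hence on $\ell^2$. The uniform bound also shows that $\langle h_m,\Xi_i^m\rangle\to\langle h,\Xi_i\rangle$ in $L^2(\Omega)$ whenever $h_m\to h$ in $\ell^2$.

Now $V_me_i-e_i=\nabla w$, where $(m+\bar a\nabla^*\nabla)w=-\nabla^*\Xi_i^m$, since $\nabla^*$ annihilates constant vector fields. Thus
$$V_me_i-e_i=-\bar a^{-1}\Pi_{m/\bar a}\,\Xi_i^m .$$
Each row of $\Pi_{m/\bar a}$ converges in $\ell^2$ to the corresponding row of $\Pi$. This proves (9). ∎

Estimate (8) proves **Theorem 2(a)**.

We can also let $m\downarrow0$ in Lemma 3 with $h=e_i$. If $s$ is independent of $a$ and has law $\pi$, then $a^{c,s}$ has the law of $a$. Hence (4) holds almost surely for $U=Y_i$, and
$$X(F)'-X(F)=\kappa_c(a,s)\,\xi(c),\qquad \xi(c):=\sum_iVF_i(c)\,Y_i(c).\tag{10}$$
This follows first for finitely supported $F$, and then on $\ell^2$ by continuity. From now on $m=0$.

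For a deterministic vector field $g$, write $Yg(x)=\sum_jg_j(x)Y_j(x)$, and define $\Xi g$ in the same way. The error in the two-scale expansion is
$$Rg=Vg-Yg .$$

**Lemma 7.** *For deterministic $g\in\ell^2$, we have $|||Rg|||_p\lesssim[g]$.*

*Proof.* Almost surely $Yg\in\ell^2$. Applying the second identity in (3) to it gives $Yg=V(Yg+\bar a^{-1}\Pi(\Xi g))$. Therefore
$$Rg=-V\rho,\qquad \rho=Yg-g+\bar a^{-1}\Pi(\Xi g).$$
By (9),
$$\rho(x)=\bar a^{-1}\sum_j\sum_{z\in\mathbb Z^d}\big(g_j(z)-g_j(x)\big)\,\Pi(x-z)\,\Xi_j(z).$$
For fixed $x$, this is $\Xi$ tested against a deterministic field. By (8) and (7),
$$\sum_x\|\rho(x)\|_p^2\lesssim\sum_{x,z}\frac{|g(z)-g(x)|^2}{(1+|x-z|)^{2d}}=[g]^2 .$$
Lemma 5 concludes the proof. ∎

## 5. Pathwise structure and covariance

**Proof of Theorem 2(b).** By (5) and (10), resampling $a(c)$ changes the centered variable $C(\theta,g)-X(\theta\otimes g)$ by $\kappa$ times the value at $c$ of
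$$(Vg)(V\theta)-\sum_iV(\theta_ig)\,Y_i=(Rg)(V\theta)+(Yg)(R\theta)-\sum_iR(\theta_ig)\,Y_i .$$
The products of fields are taken edge by edge. The equality holds because $(Yg)(Y\theta)=\sum_iY(\theta_ig)\,Y_i$.

By Lemmas 4 and 7, the $|||\cdot|||_2$ norm of the right side is at most a constant times
$$[g]\,|\theta|_A+|g|_A[\theta]+\sum_i[\theta_ig].$$
Since $[\theta_ig]\le|\theta|_A[g]+|g|_A[\theta]$, the claim follows from (T2). ∎

**Proof of Theorem 2(d).** As in [DGO], we use a Helffer–Sjöstrand formula. Define
$$\mathcal TZ=\sum_{I\ne\emptyset}|I|^{-1/2}Z_I .$$
This is a contraction on $L^2(\Omega)$. It commutes with translations and is injective on centered variables. Since $\Delta_bZ=\sum_{I\ni b}Z_I$, we have
$$\operatorname{Var}Z=\sum_b\|\mathcal T\Delta_bZ\|_2^2 .$$

Put $\bar\kappa_b=\int\kappa_b(a,s)\,\pi(ds)$. For a matrix $S$, define
$$M_S(b)=\bar\kappa_b\sum_{i,j}S_{ij}Y_i(b)Y_j(b),\qquad S:\mathcal QS=\sum_{n=1}^d\|\mathcal TM_S(0,n)\|_2^2.\tag{11}$$
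This defines a symmetric tensor, and $|\mathcal Q|\lesssim1$ by Lemma 4. For $b=(x,n)$, formula (10) gives
$$-\Delta_bX(F)=M_{F(x)}(b)+\bar\kappa_b\sum_iRF_i(b)\,Y_i(b).$$
The last term has $|||\cdot|||_2$ norm $\lesssim[F]$, by Lemmas 4 and 7. Apply $\mathcal T$, and use stationarity and the triangle inequality for $|||\cdot|||_2$. ∎

## 6. Normal approximation

We prove **Theorem 2(c)**. Stein's method was introduced into homogenization by Nolen [N]. Step 1 is a version of the argument of Chatterjee [C] and of Lachièze-Rey and Peccati [LP]. It uses the monotonicity device of Shao and Zhang [SZ] and a discrete Skorokhod bound, in the spirit of [ERTZ].

By homogeneity, assume $|F|_A=1$. Write $X=X(F)$, $\sigma^2=\operatorname{Var}X$ and $W=X/\sigma$.

**Step 1: reduction to two sums.** For $\tau\in[0,1]$, obtain $\tilde a$ from $a$ by keeping each conductance with probability $\tau$ and resampling it otherwise, independently over edges. Let $s$ be independent of $(a,\tilde a)$, with law $\pi$. Put
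$$\zeta_b=X(a)-X(a^{b,s}),\qquad\eta_b=X(\tilde a^{b,a(b)})-X(\tilde a^{b,s}).$$
Neither depends on $\tilde a(b)$, and both change sign when $a(b)$ and $s$ are exchanged. By (T4),
$$\mathbb E[\eta_b\mid a,s]=\sum_{I\ni b}\tau^{|I|-1}\big(X_I(a)-X_I(a^{b,s})\big).$$
Hence, for $Z=Z(a)\in L^2(\Omega)$,
$$\frac12\int_0^1\sum_b\mathbb E\big[(Z(a)-Z(a^{b,s}))\,\eta_b\big]d\tau
=\int_0^1\sum_{I\neq\emptyset}|I|\tau^{|I|-1}\mathbb E[Z_IX_I]\,d\tau=\mathbb E[ZX].\tag{12}$$
Define
$$T=\sum_b\int\zeta_b\eta_b\,\pi(ds),\qquad\psi_b=\int\zeta_b|\eta_b|\,\pi(ds).$$
Taking $Z=X$ in (12) gives $\frac12\int_0^1\mathbb ET\,d\tau=\sigma^2$.

For $\chi$ as in (T6), let $G(x)=2x$ in the Wasserstein case, and $G(x)=x\chi(x)+\mathbf 1_{x>z}$ in the Kolmogorov case. In both cases $G$ is increasing, $\|G(W)\|_2\le2$, and $|\chi'(x)-\chi'(y)|\le|G(x)-G(y)|$. With $W^b=W(a^{b,s})$, it follows that
$$\big|\sigma(\chi(W)-\chi(W^b))-\chi'(W)\zeta_b\big|\le\zeta_b\big(G(W)-G(W^b)\big).$$
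Exchanging $a(b)$ and $s$ shows that
$$0\le\mathbb E\big[\zeta_b(G(W)-G(W^b))|\eta_b|\big]=2\,\mathbb E[G(W)\psi_b].$$
Apply (12) to $Z=\sigma\chi(W)$ and use these two facts. We obtain
$$\sigma^2\big|\mathbb E[\chi'(W)-W\chi(W)]\big|\le\int_0^1\Big(\frac12\|T^\circ\|_2+2\sup_{I\text{ finite}}\Big\|\sum_{b\in I}\psi_b\Big\|_2\Big)d\tau .$$

For the rest of this section, $\Delta_c$ refers to the independent pairs $(a(c),\tilde a(c))$. The same exchange shows that $\psi_b=\Delta_b\psi_b$. Since the $\Delta_c$ are commuting orthogonal projections,
$$\mathbb E[\psi_b\psi_c]=\mathbb E[(\Delta_c\psi_b)(\Delta_b\psi_c)]\le\tfrac12\|\Delta_c\psi_b\|_2^2+\tfrac12\|\Delta_b\psi_c\|_2^2 .$$
Together with (T2) and (T6), this gives
$$\sigma^4\,\delta_{\mathcal N}(X)^2\lesssim\sum_c\|\Delta_cT\|_2^2+\sum_{b,c}\|\Delta_c\psi_b\|_2^2\quad\text{after taking the supremum over }\tau\text{ on the right}.\tag{13}$$

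**Step 2: both sums are $\lesssim|F|_2^2$.** A tilde denotes evaluation at $\tilde a$. By (10),
$$\zeta_b=\alpha_b\,\xi(b),\qquad\eta_b=\gamma_b\,\tilde\xi(b),$$
where $\alpha_b=-\kappa_b(a,s)$ and $\gamma_b=\kappa_b(\tilde a,a(b))-\kappa_b(\tilde a,s)$ are bounded. All estimates below are uniform in $s$ and $\tau$. Set
$$N_V=\sum_i\big(|VF_i|+|\tilde VF_i|\big),\qquad N_Y=\sum_i\big(|Y_i|+|\tilde Y_i|\big).$$
By Lemmas 4 and 5, both fields have uniformly bounded moments of every order, and $|||N_V|||_r\lesssim|F|_2$. Also set
$$\begin{aligned}
K(b,c)&=\mathbf 1_{b=c}+P(b,c)^2+\tilde P(b,c)^2,\\
\Psi(b,c)&=(N_V(b)+N_V(c))^2\,(N_Y(b)+N_Y(c))^2 .
\end{aligned}$$
By (2), $\sum_cK(b,c)\lesssim1$. By (6), the field $N_*(b)=\sum_cK(b,c)(N_Y(b)^4+N_Y(c)^4)$ has bounded moments of every order. The symmetry of $K$ and Hölder's inequality give
$$\sum_{b,c}\mathbb E\big[K(b,c)\Psi(b,c)^2\big]\lesssim\sum_b\mathbb E\big[N_V(b)^4N_*(b)\big]\lesssim\sum_b\|N_V(b)\|_p^2\lesssim|F|_2^2.\tag{14}$$

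Now resample the pair at $c$, and denote the new values by primes. By (4), each field $U$ among $VF_i$ and $Y_i$ changes at $b$ by $-\kappa U(c)P(b,c)$. Here $\kappa$ is bounded and *does not depend on $b$*. The same holds with tildes.

Applying (4) to $U=P(\cdot,b)$ shows that $P(b,b)$ changes by $-\kappa P(b,c)^2$. Since $\kappa_b$ is a bounded Lipschitz function of $P(b,b)$,
$$|\alpha_b'-\alpha_b|+|\gamma_b'-\gamma_b|\lesssim K(b,c).$$
The term $\mathbf 1_{b=c}$ in $K$ covers the case $b=c$.

It follows that $\zeta_b$ and $\eta_b$ are $O(\Psi^{1/2})$ and change by $O(K^{1/2}\Psi^{1/2})$, where $K$ and $\Psi$ are evaluated at $(b,c)$. Hence $|\psi_b'-\psi_b|\lesssim K^{1/2}\Psi$. So (14) bounds the second sum in (13).

For the first sum, note that $\zeta_b\eta_b$ is a sum of $d^2$ products of the form
$$\alpha_b\gamma_b\prod_{l=1}^4U_l(b),\qquad(U_1,U_2,U_3,U_4)=(VF_i,\,Y_i,\,\tilde VF_j,\,\tilde Y_j).$$
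Put $h_l=\alpha\gamma\prod_{l'\ne l}U_{l'}$. Let $P^{(l)}=P$ for $l=1,2$, and $P^{(l)}=\tilde P$ for $l=3,4$. Expand the change of the product. Every term containing a change of $\alpha\gamma$, or changes of at least two of the $U_l$, is $O(K\Psi)$. The remaining terms are linear in the kernels $P^{(l)}(b,c)$, and we sum them over $b$ before taking absolute values. The contribution of this product to $T'-T$ is therefore at most a constant times
$$\sum_{l=1}^4|U_l(c)|\,\big|(P^{(l)}h_l)(c)\big|+\sum_bK(b,c)\Psi(b,c).$$

We estimate the $|||\cdot|||_2$ norm of this function of $c$. The last term has norm $\lesssim|F|_2$, by Cauchy–Schwarz and (14). Each $h_l$ contains at least one factor $VF_i$ or $\tilde VF_j$. Hence Hölder's inequality and Lemma 5 give
$$|||U_l\,P^{(l)}h_l|||_2\lesssim|||P^{(l)}h_l|||_p\lesssim|||h_l|||_p\lesssim|||N_V|||_r\lesssim|F|_2 .$$
After integration over $s$, this bounds the first sum in (13). Thus $\delta_{\mathcal N}(X)\lesssim|F|_2/\sigma^2$. ∎

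## 7. Non-degeneracy

Assume that $\pi$ is not a point mass. By (11), $S:\mathcal QS$ depends only on the symmetric part of $S$. So let $S$ be symmetric with $S:\mathcal QS=0$. We show that $S=0$. Put
$$B(b,c)=\sum_{i,j}S_{ij}Y_i(b)Y_j(c).$$

**Step 1: $B(b,b)=0$ almost surely.** Replace $a(b)$ by an independent copy $s$, and let $Z=\sum_{i,j}S_{ij}Y_i'(b)Y_j(b)$. This variable is symmetric under the exchange of $a(b)$ and $s$. By (4), it is a positive multiple of $B(b,b)$, and
$$M_S(b)=\mathbb E[(s-a(b))Z\mid a].$$
The exchange shows that $M_S(b)$ is centered. Since $\mathcal TM_S(b)=0$, we get $M_S(b)=0$. Using the exchange again,
$$0=-2\,\mathbb E\big[a(b)\operatorname{sgn}(B(b,b))\,M_S(b)\big]=\mathbb E\big[(s-a(b))^2|Z|\big].$$
Given $a$, the event $s\ne a(b)$ has positive probability. Hence $B(b,b)=0$.

For $S=v\otimes v$, this says that $\sum_iv_iY_i(0,n)=0$ for each $n$. Taking expectations gives $v=0$. This is already the non-degeneracy asserted in [DGO], and it settles $d=1$. The next step is needed only for our stronger statement.

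**Step 2: general $S$, for $d\ge2$.** We first show that $P(b,c)\ne0$ whenever $b$ and $c$ share a vertex. Let $b$ join $x$ to $y=x+e_n$. The function $w_m=(m+\nabla^*a\nabla)^{-1}(\delta_y-\delta_x)$ is summable and nonzero, with sum zero. By the maximum principle, its maximum is at $y$ and its minimum is at $x$.

Letting $m\downarrow0$ gives $P(\cdot,b)=\nabla w$, with $\nabla^*a\nabla w=\delta_y-\delta_x$ and $w(x)\le w\le w(y)$. The set $\mathbb Z^d\setminus\{x,y\}$ is connected, so both inequalities are strict there by the strong maximum principle. This proves the claim.

Suppose now that $B(b,b_1)=0$ almost surely. Resample an edge $c$. By (4) and $B(c,c)=0$,
$$P(b,c)B(c,b_1)+P(b_1,c)B(b,c)=0\quad\text{almost surely}.$$
Let $c$ be adjacent to $b$. The case $b_1=b$ gives $B(b,c)=0$. The general case then gives $B(c,b_1)=0$.

By induction along paths, $B$ vanishes on every pair of edges. Finally, $\mathbb EB((0,n),(z,l))\to S_{nl}$ as $|z|\to\infty$, because an i.i.d. field is mixing. Hence $S=0$. ∎

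## 8. Proof of Theorem 1

It remains to rescale. We use the convention $f(x)=\int\hat f(k)e^{ik\cdot x}dk$. The lattice samples of $f$ satisfy
$$|f^y|_A\le\|\hat f\|_{L^1},\qquad\varepsilon^d\!\int_\square|f^y|_2^2\,dy=\|f\|_{L^2}^2,\qquad\varepsilon^d\!\int_\square[f^y]^2\,dy\lesssim r_\varepsilon^2\|f\|_{H^1}^2.\tag{15}$$
The first bound follows by periodizing $\hat f$. The last follows from
$$\|f(\cdot+\varepsilon z)-f\|_{L^2}\lesssim\min(1,\varepsilon|z|)\|f\|_{H^1},\qquad\sum_{z\in\mathbb Z^d}\frac{\min(1,\varepsilon^2|z|^2)}{(1+|z|)^{2d}}\lesssim r_\varepsilon^2 .$$
Note also that $\min(1,\varepsilon)\lesssim r_\varepsilon$.

**Parts 1, 3 and 4.** We have $J^\varepsilon(F)=\varepsilon^{d/2}X(F_\varepsilon)$, where $F_\varepsilon=\int_\square F^y\,dy$. Thus (15) and Theorem 2(a),(c) give parts 1 and 3.

Let $\bar F$ be the average of $F$ on the cubes $\varepsilon(x+\square)$. By Theorem 2(d) and (15),
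$$\Big|\,\|J^\varepsilon(F)\|_2-\Big(\int\bar F:\mathcal Q\bar F\Big)^{1/2}\Big|\lesssim r_\varepsilon\|F\|_{H^1}.$$
Poincaré's inequality gives $\|\bar F-F\|_{L^2}\lesssim\min(1,\varepsilon)\|F\|_{H^1}$, so we may replace $\bar F$ by $F$. Both terms on the left are $\lesssim\|F\|_{L^2}$, so the estimate in part 4 follows. The non-degeneracy was proved in Section 7.

**Part 2.** Let $H^\varepsilon$ be the Fourier multiplier $\bar a^{-1}\hat\Pi(\varepsilon k)$ on $\mathbb R^d$. Then
$$(H^\varepsilon f)^y=\bar a^{-1}\Pi f^y,\qquad\|H^\varepsilon f\|_*\lesssim\|f\|_* .$$
Since $|\omega(k)-ik|\le|k|^2/2$, the projections onto the lines spanned by $\omega(k)$ and by $k$ differ by $O(\min(1,|k|))$. Therefore
$$\|(H^\varepsilon-H)f\|_{L^2}\lesssim\min(1,\varepsilon)\|f\|_{H^1}.\tag{16}$$

Put $\Theta=-H^\varepsilon f$. By (3), $(\nabla_\varepsilon u_\varepsilon)^y=-Pf^y=V\Theta^y$. Hence
$$C^\varepsilon(f,g)-J^\varepsilon(\Theta\otimes g)=\varepsilon^{d/2}\int_\square\big(C(\Theta^y,g^y)-X(\Theta^y\otimes g^y)\big)\,dy .$$
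By Theorem 2(b) and (15), this has $L^2(\Omega)$ norm $\lesssim r_\varepsilon\|f\|_*\|g\|_*$. By part 1 and (16), replacing $\Theta$ with $D\bar u=-Hf$ costs at most a constant times $r_\varepsilon\|f\|_{H^1}\|g\|_{L^\infty}$. This proves part 2.

**Convergence in law.** For $F\in C_c^\infty$, parts 3 and 4 give $J^\varepsilon(F)\to\Gamma(F)$ in law. If the limiting variance is zero, part 4 alone suffices. By part 1, this extends to $J^\varepsilon(F^\varepsilon)\to\Gamma(F)$ whenever $F^\varepsilon\to F$ in $L^2$. By linearity, the convergence is joint over finitely many test functions.

The field $U=-Pf^y$ satisfies $\Pi U=U$ and $\Pi aU=-\Pi f^y$. Thus $U^\circ=-\bar a^{-1}\Pi((a-\bar a)U)^\circ$. By this identity and (9), the four quantities in (1) are, in reading order,
$$-C^\varepsilon(f,H^\varepsilon g),\qquad C^\varepsilon(f,g-\bar aH^\varepsilon g),\qquad-J^\varepsilon(H^\varepsilon F),\qquad J^\varepsilon(F-\bar aH^\varepsilon F).$$
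Part 2, estimate (16) and the boundedness of $Hf$ now give (1). ∎
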